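\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\cB{{\mathcal B}}
\newcommand\cI{{\mathcal I}}
\newcommand\G{{\Gamma}}
\newcommand\fld{{\mathbb F}}
\DeclareMathOperator{\GQ}{GQ}

\title{Strongly regular graphs with a covering point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex of a strongly regular graph is a \textsl{covering point} if its second subconstituent is an $r$-fold cover, $r\ge2$, of a strongly regular or complete graph. Van Dam and Guo characterized the graphs with such a vertex under three assumptions: the parameters are those of a generalized quadrangle of order $(s,t)$, one has $s\ge t$, and the cover generates an association scheme with a prescribed eigenmatrix. We give a characterization without the last two assumptions, and show that always $r=\min\{t,s^2/t\}$. For covers of complete graphs, which are the subject of a question by Gardiner, Godsil, Hensel, and Royle, we also drop the first assumption. We prove that the graph is then a Moore graph or the complement of a triangular graph, or has parameters of symplectic or orthogonal type, or has one of three exceptional parameter sets. Both types occur for infinitely many non-classical parameter sets. The three exceptions remain undecided, but they cannot occur if the graph has two such vertices.
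\end{abstract}

\section{Introduction}\label{sec:intro}

We investigate how much of a strongly regular graph is determined when a single second subconstituent is a proper cover of a strongly regular or complete graph. A vertex with this property will be called a \textsl{covering point}. We characterize the graphs with a covering point that have the parameters of a generalized quadrangle, for all orders $(s,t)$ with $s,t\ge 2$. For covers of complete graphs we treat arbitrary strongly regular graphs, and show that their parameters belong to four families, with at most three exceptions.

The spectral theory of the subconstituents of a strongly regular graph is due to Cameron, Goethals, and Seidel \cite{CGS}. Covers appear in this setting in several ways. In a Moore graph of valency at least three, each second subconstituent is an antipodal distance-regular cover of a complete graph \cite{Gar}. Gardiner, Godsil, Hensel, and Royle \cite{GGHR} determined the strongly regular graphs in which this happens at \emph{every} vertex, by reducing the problem to a known classification of semipartial geometries (see Hall \cite{Hall}). The examples are Moore graphs, complements of triangular graphs, symplectic polar graphs, and the graphs $NO^{\pm}(2m,2)$. They asked what happens if the condition is imposed at only one vertex. Covers of strongly regular graphs arise at the regular points of a generalized quadrangle, where they generate an association scheme found by Ghinelli and L\"owe \cite{GL}.

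The work closest to ours is that of Van Dam and Guo \cite{vDG}. They consider graphs with the parameters of a $\GQ(s,t)$, $s\ge t$, and call a vertex a \textsl{regular point} if its second subconstituent generates a scheme with the eigenmatrix of the Ghinelli--L\"owe scheme. Their main theorem \cite[Thm.~3.5]{vDG} says that the graphs with a regular point are those obtained by gluing such a scheme to a net. They answer the question of Gardiner et al.\ in three cases \cite[\S4.1]{vDG}: when the graph has no triangles, when its second eigenvalue is $1$, and when the first subconstituent is a disjoint union of cliques. The gluing construction that we use is a direct extension of theirs. Prolific constructions of graphs with symplectic parameters were given by Fon-Der-Flaass \cite{FDF} and Kabanov \cite{Kab}. A classification of parameters in the same spirit as ours, for decompositions into a divisible design graph and a coclique, was obtained by Gavrilyuk and Kabanov \cite{GK}.

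The paper is arranged as follows. Section \ref{sec:prelim} fixes notation. In Section \ref{sec:pg} we prove our first main result, Theorem \ref{thm:pg}. It shows that the assumption on the scheme in \cite[Thm.~3.5]{vDG} follows from the covering property alone, and it extends the characterization to $s<t$, where nets of higher index appear. In Section \ref{sec:complete} we prove our second main result, Theorem \ref{thm:main}, which lists the possible parameters in the problem of Gardiner et al.\ without any further hypothesis. We then describe the graphs with these parameters in Corollary \ref{cor:structure}, and construct non-classical examples in Theorem \ref{thm:existence}. In Section \ref{sec:end} we show that the three exceptional parameter sets disappear when there are two covering points, and we state what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $\G_i(v)$ for the subgraph of $\G$ induced on the vertices at distance $i$ from $v$, and $j$ and $J$ for all-ones vectors and matrices. We consider strongly regular graphs $\G$ with parameters $(\nu,k,\lambda,\mu)$ that are \textsl{primitive}, that is, $0<\mu<k$; otherwise $\G_2(v)$ has no edges. The restricted eigenvalues $\theta>0$ and $\tau<-1$ are the roots of
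\[
p(x)=x^2-(\lambda-\mu)x-(k-\mu),
\]
and a graph on $\nu$ vertices with adjacency matrix $A$ has these parameters if and only if $p(A)=\mu J$. We put $a=\theta+1$, $b=-\tau-1$, and $d=a-b$. Then $p(x)=(x+1)^2-d(x+1)-ab$, and
\begin{equation}\label{eq:ab}
k-\lambda-1=ab,\qquad \lambda-\mu=d-2,\qquad k-\mu+1=ab+d.
\end{equation}

A graph $H$ is a \textsl{cover of index $r$}, or \textsl{$r$-cover}, of a graph $\hat H$ on $n$ vertices if its vertex set is partitioned into cocliques of size $r$ (the \textsl{fibres}), indexed by the vertices of $\hat H$, with a perfect matching between two fibres that are adjacent in $\hat H$ and no edges between other fibres. We always assume that $r\ge2$. Let $B$ and $\hat B$ be the adjacency matrices of $H$ and $\hat H$, and let $P$ be the $rn\times n$ characteristic matrix of the partition. Then $P^{\top}P=rI$ and $BP=P\hat B$. The eigenvalues of $B$ on $\ker P^{\top}$ are called \textsl{new}. We say that $H$ is a \textsl{$(\theta,\tau)$-cover} if every new eigenvalue is $\theta$ or $\tau$; such covers are studied in \cite{GLS}. Equivalently,
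\begin{equation}\label{eq:cover}
r\,p(B)=P\,p(\hat B)P^{\top}.
\end{equation}
Since $B$ and $\hat B$ have trace zero, the multiplicities of the new eigenvalues satisfy $\theta m_\theta+\tau m_\tau=0$. As $m_\theta+m_\tau=n(r-1)$, this can be written as
\begin{equation}\label{eq:mult}
(a+b)(m_\theta-m_\tau)=(2-d)\,n(r-1).
\end{equation}

The \textsl{joining number} of two distinct points of an incidence structure is the number of blocks containing both. An \textsl{$(s,t+1;h)$-net} has $s^2h$ points and $t+1$ parallel classes of blocks; each class partitions the points into $s$ blocks, and blocks from different classes meet in $h$ points. For $h=1$ this is an ordinary $(t+1)$-net of order $s$. For further background we refer to \cite{BCN,BvM,PT}.

\section{Covering points in pseudo-geometric graphs}\label{sec:pg}

We first describe how a cover can be attached to the first subconstituent in an arbitrary strongly regular graph. We then specialize to the parameters of generalized quadrangles.

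\subsection{Gluing a cover to a base}

Fix primitive parameters $(\nu,k,\lambda,\mu)$. Let $\cI$ be an incidence structure with $n=(\nu-k-1)/r$ points and $k$ blocks, each point being on $\mu$ blocks. Let $\Delta$ be a $\lambda$-regular graph on the blocks, and $\Sigma$ a $(k-\mu)$-regular graph on the points. Denote the block-point incidence matrix by $M$, and the adjacency matrices of $\Delta$ and $\Sigma$ by $C$ and $Q$. We call $\cB=(\cI,\Delta,\Sigma)$ a \textsl{base of index $r$} if
\begin{align}
p(C)+rMM^{\top}&=(\mu-1)J,\label{eq:base1}\\
CM+MQ&=(\lambda-\mu)M+\mu J,\label{eq:base2}\\
p(Q)+rM^{\top}M&=r\mu J.\label{eq:base3}
\end{align}
The diagonal of \eqref{eq:base1} shows that every block has size $c=ab/r$.

Given also an $r$-cover $H$ and an isomorphism $\phi\colon\hat H\to\Sigma$, we define $\G(H,\cB,\phi)$ in the manner of \cite{vDG}. Take the disjoint union of a vertex $v$, the graph $\Delta$, and the graph $H$. Join $v$ to all blocks, and join a block to all vertices of a fibre $W$ whenever it contains $\phi(W)$.

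\begin{lemma}\label{lem:glue}
A graph $\G$ is strongly regular with parameters $(\nu,k,\lambda,\mu)$, with $\G_2(v)$ an $r$-cover of some graph, if and only if $\G=\G(H,\cB,\phi)$ for a $(\theta,\tau)$-cover $H$ and a base $\cB$, both of index $r$.
\end{lemma}

\begin{proof}
Partition the adjacency matrix with respect to $v$ as
\[
A=\begin{bmatrix}0&j^{\top}&0\\ j&C&N\\ 0&N^{\top}&B\end{bmatrix}.
\]
Then $p(A)=\mu J$ if and only if $v$ has valency $k$, $Cj=\lambda j$, $N^{\top}j=\mu j$, and
\[
p(C)+NN^{\top}=(\mu-1)J,\quad CN+NB=(\lambda-\mu)N+\mu J,\quad p(B)+N^{\top}N=\mu J.
\]
Suppose that this holds and that $\G_2(v)$ is an $r$-cover. Two vertices in one fibre are non-adjacent and have no common neighbour in $\G_2(v)$, so they have the same $\mu$ neighbours in $\G_1(v)$. Hence $N=MP^{\top}$ for a $01$-matrix $M$. In $\G(H,\cB,\phi)$, the matrix $N$ has this form by construction, after identifying $\hat H$ with $\Sigma$.

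Now substitute $N=MP^{\top}$ and $BP=PQ$. The first two equations become \eqref{eq:base1} and \eqref{eq:base2}. The third becomes $p(B)=P(\mu J-M^{\top}M)P^{\top}$. On $\ker P^{\top}$ this says that the cover is a $(\theta,\tau)$-cover, and on the column space of $P$ it is \eqref{eq:base3}.
\end{proof}

Thus $v$ is a covering point when $\Sigma$ is strongly regular or complete.

\subsection{A characterization for all orders}

Let $s,t\ge2$, and let $\G$ be \textsl{pseudo-geometric} of order $(s,t)$, that is, strongly regular with parameters
\begin{equation}\label{eq:pg}
((s+1)(st+1),\ s(t+1),\ s-1,\ t+1).
\end{equation}
Then $\theta=s-1$ and $\tau=-t-1$. In the next two lemmas, $v$ is a covering point of $\G$, with base $(\cI,\Delta,\Sigma)$ of index $r$. Since $p(Q)$ is a linear combination of $I$, $Q$, and $J$, equation \eqref{eq:base3} shows that the joining number takes a constant value $x$ on adjacent pairs of $\Sigma$, and a constant value $y$ on non-adjacent pairs (if there are any).

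\begin{lemma}\label{lem:cliques}
We have $x=1$, and $\Delta$ is a disjoint union of $t+1$ cliques of size $s$.
\end{lemma}

\begin{proof}
Consider the edges $uw$ with $u\in\G_1(v)$ and $w\in\G_2(v)$. A given $w$ is on $t+1$ of them, and it shares $x$ blocks with each of its $(s-1)(t+1)$ neighbours in $\G_2(v)$. So on average $u$ and $w$ have $(s-1)x$ common neighbours in $\G_2(v)$. As $\lambda=s-1$, we get $x\le1$.

Suppose that $x=0$. Then for every such edge, $w$ is adjacent to all $\lambda$ neighbours of $u$ in $\Delta$. Any one of these neighbours is therefore adjacent to all $st>\lambda$ neighbours of $u$ in $\G_2(v)$, which is impossible.

So $x=1$, and $u$ and $w$ never have a common neighbour in $\G_1(v)$. In other words, adjacent vertices of $\Delta$ have no common neighbour in $\G_2(v)$, so they have $s-2$ common neighbours in $\Delta$. Since $\Delta$ has valency $s-1$, its components are $s$-cliques.
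\end{proof}

\begin{lemma}\label{lem:index}
$\cI$ is an $(s,t+1;h)$-net with $h=t/r$, whose parallel classes are the components of $\Delta$. Either $s\ge t$ and $r=t$, or $s<t$, $r=s^2/t$, and $y=1+t/s$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cliques}, $p(C)=tC-t(s-1)I$. So \eqref{eq:base1} is equivalent to
\begin{equation}\label{eq:net}
MM^{\top}=shI+h(J-I-C).
\end{equation}
As $n=s^2t/r=s^2h$, this proves the first statement; in particular $h$ is an integer.

Fix a point. The number of other points that are not adjacent to it in $\Sigma$ is
\begin{equation}\label{eq:ell}
\ell=n-1-(s-1)(t+1)=s^2(h-1)+(s-1)(s-t).
\end{equation}
Let $z$ run over the joining numbers of the fixed point with all other points. In the net we have $\sum z=(t+1)(sh-1)$ and $\sum z(z-1)=(t+1)t(h-1)$. Since $x=1$, it follows that
\begin{equation}\label{eq:moments}
\ell y=(t+1)s(h-1),\qquad \ell y(y-1)=(t+1)t(h-1).
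\end{equation}
If $h=1$, then $r=t$, and $\ell\ge0$ gives $s\ge t$. If $h>1$, then \eqref{eq:moments} gives $y=1+t/s$ and $\ell=(t+1)s^2(h-1)/(s+t)$. Comparing this with \eqref{eq:ell} and dividing by $s-1$, we find $s^2(h-1)=t^2-s^2$. Thus $h=t^2/s^2$, so $s<t$ and $r=s^2/t$.
\end{proof}

For a net $\cI$, let $\Delta(\cI)$ be the graph in which blocks are adjacent when they are parallel, and let $\Sigma(\cI)$ be the graph in which points are adjacent when their joining number is $1$. We write $\cB(\cI)=(\cI,\Delta(\cI),\Sigma(\cI))$. Since $y\ne1$ by \eqref{eq:moments}, the base at a covering point has this form. The converse holds as well.

\begin{lemma}\label{lem:converse}
Let $r=\min\{t,s^2/t\}$ be an integer with $r\geq 2$, and let $\cI$ be an $(s,t+1;t/r)$-net. If $s<t$, assume that every joining number is $1$ or $1+t/s$. Then $\cB(\cI)$ is a base of index $r$ for the parameters \eqref{eq:pg}, and $\Sigma(\cI)$ is strongly regular or complete.
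\end{lemma}

\begin{proof}
Put $h=t/r$, and let $y=0$ if $s\ge t$ and $y=1+t/s$ otherwise. Equation \eqref{eq:net} holds, hence so does \eqref{eq:base1}. Moreover,
\[
M^{\top}M=(t+1)I+Q+y(J-I-Q),
\]
and since $y\neq 1$, this expresses $Q$ in terms of $M^{\top}M$, $I$, and $J$. From $M^{\top}Mj=sh(t+1)j$ we obtain $Qj=(s-1)(t+1)j$. By \eqref{eq:net}, the only possible eigenvalues of $M^{\top}M$ on $j^{\perp}$ are $sh$ and $0$. On the first eigenspace $Q$ acts as $s-t-1$. On the second, which is $\ker M$, it acts as $\tau$ if $s\ge t$, and as $\theta$ if $s<t$. So $\Sigma(\cI)$ is strongly regular or complete.

As $p(s-t-1)=-st=-rsh$, equation \eqref{eq:base3} holds on $j^{\perp}$. As $(C+I)M=J$, and $MQ=(s-t-1)M$ on $j^{\perp}$, so does \eqref{eq:base2}. Finally, on $j$ these two equations reduce to the identities $(s-1)st(t+1)+st(t+1)=s^2t(t+1)$ and $(s-1)(t+2)=s-t-2+s(t+1)$.
\end{proof}

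Together these lemmas give our first main result.

\begin{theorem}\label{thm:pg}
Let $s,t\ge2$. A graph $\G$ is pseudo-geometric of order $(s,t)$ with a covering point $v$ if and only if $\G=\G(H,\cB(\cI),\phi)$, where
\begin{enumerate}[(i)]
\item $H$ is an $(s-1,-t-1)$-cover of index $r=\min\{t,s^2/t\}$;
\item $\cI$ is an $(s,t+1;t/r)$-net, in which every joining number is $1$ or $1+t/s$ if $s<t$;
\item $\phi$ is an isomorphism from $\hat H$ to $\Sigma(\cI)$.
\end{enumerate}
For $s\ge t$, the covering points are exactly the regular points in the sense of \cite{vDG}.
\end{theorem}

\begin{proof}
The characterization follows from Lemmas \ref{lem:glue}--\ref{lem:converse}. Let $s\ge t$. At a regular point, the second subconstituent is a $t$-cover of a strongly regular or complete graph \cite[\S3]{vDG}. Conversely, by \cite[Thm.~6.1]{vDG}, the vertex $v$ is regular if $\G_1(v)$ is a disjoint union of cliques and $\{v,w\}^{\perp\perp}$ is a coclique of size $t+1$ for each $w\in\G_2(v)$. Here $X^{\perp}$ is the set of vertices equal or adjacent to every vertex of $X$. At a covering point, $\{v,w\}^{\perp}$ consists of $t+1$ pairwise non-parallel blocks, and all joining numbers are at most $1$. So $\{v,w\}^{\perp\perp}$ consists of $v$ and the fibre of $w$, as required.
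\end{proof}

\subsection{Examples}

The case $s<t$ occurs in the Hermitian quadrangle $H(4,q^2)$, of order $(q^2,q^3)$. Let $\langle\,,\rangle$ be a nondegenerate Hermitian form on $\fld_{q^2}^3$. The points not collinear with a given point are the pairs $(w,z)\in\fld_{q^2}^3\times\fld_{q^2}$ with $z+z^q+\langle w,w\rangle=0$, and two of them are collinear when $z+(z')^q+\langle w,w'\rangle=0$. The projection $(w,z)\mapsto w$ makes this graph a $q$-cover of the strongly regular graph $VO^-(6,q)$, in which distinct $w,w'$ are adjacent when $w-w'$ is isotropic.

For $s\ge t$, the examples in \cite{vDG} have $s=t$ or $s=t^2$. Other orders are possible.

\begin{prop}\label{prop:plane}
Let $q\ge3$ be a prime power such that there is an affine plane of order $q+1$. Then there is a pseudo-geometric graph of order $(q+1,q-1)$ with a regular point.
\end{prop}

\begin{proof}
Write $[x,x']$ for the determinant of $x,x'\in\fld_q^2$. Let $H$ have as vertices the nonzero tensors $x\otimes y$, where $x\otimes y$ and $x'\otimes y'$ are adjacent when $[x,x'][y,y']=1$. With the scalar classes as fibres, $H$ is a $(q-1)$-cover of the complement of the $(q+1)\times(q+1)$ grid, and has valency $q^2$.

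Take $x\otimes y$ and $x'\otimes y'$ in different fibres, say with $\langle y\rangle\ne\langle y'\rangle$. The ratio $[y,z']/[y',z']$ takes each nonzero value for exactly one $\langle z'\rangle$. So our two vertices have exactly one common neighbour $z\otimes z'$ for each $\langle z\rangle\notin\{\langle x\rangle,\langle x'\rangle\}$, and no others. Hence the entries of $B^2-q^2I$ depend only on the fibres, and $H$ is a $(q,-q)$-cover. Deleting two parallel classes from the plane gives a $(q+1,q;1)$-net $\cI$ with $\Sigma(\cI)\cong\hat H$. Now apply Theorem \ref{thm:pg}.
\end{proof}

This gives regular points for the orders $(5,3)$, $(8,6)$, $(9,7)$, and $(17,15)$, for instance.

\section{The problem of Gardiner, Godsil, Hensel, and Royle}\label{sec:complete}

From now on, $\G$ is any primitive strongly regular graph with a vertex $v$ such that $H=\G_2(v)$ is an $r$-cover of a complete graph $K_n$. Every antipodal distance-regular graph of diameter three is such a cover \cite{GH}. We do not assume distance-regularity, as it will follow.

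\subsection{The design on the fibres}

Comparing valencies gives $n=k-\mu+1=ab+d$. Hence $Q=J-I$ satisfies $p(Q)=ab(J-I)$. With $c=ab/r$, equation \eqref{eq:cover} becomes
\begin{equation}\label{eq:drg}
B^2=(n-1)I+(d-2)B+c(J-PP^{\top}).
\end{equation}
This says that $H$ is distance-regular with intersection array
\begin{equation}\label{eq:array}
\{n-1,(r-1)c,1;\,1,c,n-1\}.
\end{equation}
Equation \eqref{eq:base3} becomes $M^{\top}M=cI+(\mu-c)J$. So $\cI$ is a $2$-$(n,c,\mu-c)$ design with $k=n+\mu-1$ blocks, where we allow $c=1$. The other two equations for a base become
\begin{align}
(C+I)^2-d(C+I)+rMM^{\top}&=abI+(\mu-1)J,\label{eq:C2}\\
(C+I)M&=dM+(\mu-c)J.\label{eq:CM}
\end{align}

The next lemma collects the arithmetic conditions that we need. The possible eigenvalues of $C$ in its proof were already noted in \cite[\S4.1]{vDG}. We put
\[
\rho=r-1,\qquad D=n-c=\rho c+d.
\]

\begin{lemma}\label{lem:arith}
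The numbers $a,b,c,D$ are positive integers, with $a\ge2$ and $c\ge2-d$. We have
\begin{equation}\label{eq:mu}
(\mu-1)D=n(c-1),\qquad (\mu-c)D=c(c-1),
\end{equation}
and $D$ divides $d(d+\rho)$. On $\ker M^{\top}$, the only eigenvalues of $C$ are $\theta$ and $\tau$, with multiplicities $f,g\ge0$ given by
\begin{equation}\label{eq:fg}
(a+b)f=b(\mu-1)-n(d-1),\qquad (a+b)g=a(\mu-1)+n(d-1).
\end{equation}
In particular,
\begin{equation}\label{eq:ineq}
-a(c-1)\le(d-1)D\le b(c-1).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\theta$ and $\tau$ are irrational. Then they are conjugate, so $m_\theta=m_\tau$ and hence $\theta+\tau=0$. They also have equal multiplicities in $\G$, so $A$ has trace $k\ne0$, a contradiction. Thus $a\ge2$ and $b\ge1$ are integers. The block size $c$ is an integer, and by \eqref{eq:drg} each edge of $H$ is in $c+d-2\ge0$ triangles of $H$.

Counting flags gives $kc=n\mu$. So $c<n$, and substituting $k=n+\mu-1$ gives \eqref{eq:mu}. Therefore $D$ divides $\rho^2c(c-1)=(D-d)(D-d-\rho)$, and hence it divides $d(d+\rho)$.

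The matrix $M^{\top}M$ is positive definite, so $M$ has rank $n$. By \eqref{eq:CM}, the eigenvalues of $C$ on the column space of $M$ are $\lambda$ (on $j$) and $d-1$ (on $Mj^{\perp}$, of dimension $n-1$). The orthogonal complement $\ker M^{\top}$ has dimension $\mu-1$, and $p(C)$ vanishes on it by \eqref{eq:base1}. So $f+g=\mu-1$. As $\lambda=(\mu-1)+(d-1)$, the fact that $C$ has trace zero gives $n(d-1)+af-bg=0$. These two equations give \eqref{eq:fg}. Multiplying \eqref{eq:fg} by $D/n$ gives \eqref{eq:ineq}.
\end{proof}

\subsection{The possible parameters}

The inequalities \eqref{eq:ineq} force $|d|$ to be small, whereas the divisibility condition forces it to be large, unless $d(d+\rho)=0$. The two requirements can only be met together when $r=2$.

\begin{lemma}\label{lem:generic}
If $c\ge2$ and $d\notin\{0,-\rho\}$, then $r=2$, and $a=2$, $a=2b$, or $b=2a$.
\end{lemma}

\begin{proof}
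By Lemma \ref{lem:arith}, we have $\rho c+d=D\le|d(d+\rho)|$.

First let $d>0$. Then
\begin{equation}\label{eq:upper}
c\le d+d(d-1)/\rho,
\end{equation}
so $d\ge2$. Since $D>\rho(c-1)$, it follows from \eqref{eq:ineq} that $b\ge(d-1)\rho+1$, and so $a=b+d>(d-1)r$. If $\rho\ge2$, then
\[
c=ab/r>(d-1)b\ge(d-1)(2d-1)\ge d(d+1)/2,
\]
contrary to \eqref{eq:upper}. So $\rho=1$ and $b\ge d$. Now $c=b(b+d)/2\ge d^2$, while $c\le d^2$ by \eqref{eq:upper}. Hence $b=d$ and $a=2b$.

Next let $d=-e<0$, so that $c\ge e+2$. If $e<\rho$, then $\rho c\le e+e(\rho-e)\le\rho e$, which is impossible. So $e>\rho$, and we have
\begin{equation}\label{eq:neg}
\rho c\le e+e(e-\rho)\le e^2,\qquad (e+1)D\le a(c-1),
\end{equation}
the latter by \eqref{eq:ineq}. If $\rho\ge2$, then $D\ge2c-e>c$, so $a>e$ and $b=a+e>2e$. But then $\rho c\ge\frac23ab>e^2$, a contradiction. So $\rho=1$, $2c=a(a+e)$, and $D=c-e$. The second inequality in \eqref{eq:neg} now reads
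\[
0\le 2a(c-1)-2(e+1)(c-e)=(a-2)\bigl(a(a+1)-e(e+1)\bigr).
\]
Thus $a=2$ or $a\ge e$. In the latter case, $a(a+e)/2=c\le e^2$ forces $a=e$, so $b=2a$.
\end{proof}

When $d=-\rho$, we use the integrality of the multiplicities in both subconstituents.

\begin{lemma}\label{lem:sporadic}
If $c\ge 2$ and $d=-\rho$, then $(r,a,b)$ is one of
\[
(2,2,3),\quad(7,42,48),\quad(10,171,180),\quad(40,2496,2535).
\]
\end{lemma}

\begin{proof}
Here $D=\rho(c-1)$, so $n=\rho(\mu-1)$ by \eqref{eq:mu}. Put $S=a+b=2a+\rho$. From $g\ge0$ we get $a\ge\rho(\rho+1)$, that is, $S\ge\rho(2\rho+3)$. By \eqref{eq:fg} and \eqref{eq:mult},
\[
S(f-g)=n(2\rho+3),\qquad S(m_\theta-m_\tau)=n\rho(\rho+2).
\]
The greatest common divisor of $2\rho+3$ and $\rho(\rho+2)$ is $\delta=\gcd(3,\rho)$, so $S$ divides $\delta n$. Since
\[
4n=4ab-4\rho=S^2-\rho(\rho+4),
\]
we have $\delta\rho(\rho+4)=iS$ for a positive integer $i$, and $i\le\delta(\rho+4)/(2\rho+3)$.

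If $\delta=1$, this forces $\rho=1$ and $S=5$, which is the first triple. Otherwise $3$ divides $\rho$, and $i\le2$. If $i=2$, then $\rho$ is even and $\rho\le6$. So $\rho=6$ and $S=90$, which is the second triple.

Finally, let $i=1$, so that $S=3\rho(\rho+4)$. As $3n/S=(3S-1)/4$ is an integer, $S$ is odd. So $\rho$ is odd, say $r=2w$, and $w\equiv2\pmod3$. We find $a=\rho(3w+4)$ and $b=\rho(3w+5)$. Because $r$ divides $ab$ and is coprime to $\rho$, the number $2w$ divides $(3w+4)(3w+5)$. Thus $w$ divides $20$, so $w\in\{2,5,20\}$. The value $w=2$ fails since $4\nmid110$, and the other two values give the last two triples.
\end{proof}

We can now prove our second main result.

\begin{theorem}\label{thm:main}
Let $\G$ be a primitive strongly regular graph with a vertex whose second subconstituent is an $r$-cover of a complete graph, $r\ge2$. Then one of the following holds.
\begin{enumerate}[(i)]
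\item $\G$ is a Moore graph.
\item $\G$ is the complement of a triangular graph, and $r=2$.
\item \textup{(Symplectic type.)} There is an integer $a\ge r$ with $r\mid a^2$ such that $\G$ has parameters
\[
\left(\frac{r^2a^2-1}{r-1},\ \frac{r(a^2-1)}{r-1},\ \frac{a^2-1}{r-1}-2,\ \frac{a^2-1}{r-1}\right).
\]
\item \textup{(Orthogonal type.)} We have $r=2$, and there are $\varepsilon=\pm1$ and a positive integer $u\equiv\pm2\pmod6$ such that $\G$ has parameters
\[
(8u^2+2\varepsilon u,\ 4u^2-1,\ 2u^2-2,\ 2u^2-\varepsilon u).
\]
\item The index and the parameters form a row of the following table.
\[
\begin{array}{r|rrrr}
r&\nu&k&\lambda&\mu\\\hline
7&16\,416&2\,345&328&336\\
10&341\,901&34\,190&3\,409&3\,420\\
40&259\,582\,401&6\,489\,560&162\,199&162\,240
\end{array}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The triple $(r,a,b)$ determines all parameters, by \eqref{eq:ab}, \eqref{eq:mu}, and $\nu=1+k+rn$. If $c=1$, then $\mu=1$ by \eqref{eq:mu} and $d=1$ by \eqref{eq:ineq}. So $\lambda=0$, and (i) holds. Let $c\ge2$.

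If $d=0$, then $n=a^2=rc$ and $\mu-c=(c-1)/\rho$. This is a positive integer, so $c\ge r$, and (iii) follows. The last three triples of Lemma \ref{lem:sporadic} give (v). By Lemmas \ref{lem:generic} and \ref{lem:sporadic}, in all remaining cases $r=2$, and $a=2$, $a=2b$, or $b=2a$.

Let $a=2$. Then $c=b=n-2$, $k=\binom n2$, and $\lambda=\mu-c=\binom{n-2}2$. The complements of the blocks form a $2$-design with $\binom n2$ blocks of size two, so we can label the blocks bijectively by the pairs of points that they miss. By \eqref{eq:CM}, a point that is missed by a block lies on all $\lambda$ neighbours of that block. So adjacent blocks have disjoint labels, and by the value of $\lambda$ the converse holds too. The connected graph $H$ has valency $n-1$ and eigenvalue $\tau=-(n-1)$, so it is bipartite. It is therefore $K_{n,n}$ minus a perfect matching, whose pairs are the fibres. Take two new symbols $\alpha,\beta$. Label $v$ by $\{\alpha,\beta\}$, and label the two vertices over a point $z$ by $\{\alpha,z\}$ and $\{\beta,z\}$, according to the bipartition. Then adjacency in $\G$ is disjointness of labels, and (ii) holds.

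Finally, let $(a,b)=(2u,u)$ or $(u,2u)$, and write $d=\varepsilon u$. Then $c=u^2$, $n=2u^2+\varepsilon u$, and the parameters are as in (iv). By \eqref{eq:mult}, $3$ divides $(2-\varepsilon u)(2u+\varepsilon)$, so $3\nmid u$. By \eqref{eq:fg}, we have $f=0$ if $\varepsilon=1$, and $g=0$ if $\varepsilon=-1$. In both cases the eigenvalues of $C+I$ on $j^{\perp}$ are $\pm u$, so $(C+I)^2=u^2I+(u^2-1)J$. Now \eqref{eq:C2} becomes
\begin{equation}\label{eq:qs}
2MM^{\top}=u^2I+\varepsilon u(C+I)+(u^2-\varepsilon u)J.
\end{equation}
As $c\geq 2$, we have $\lambda>0$. Adjacent blocks meet in $u^2/2$ points, so $u$ is even.
\end{proof}

The graphs themselves are described as follows.

\begin{corollary}\label{cor:structure}
For each parameter set in Theorem \ref{thm:main}, the strongly regular graphs in which some second subconstituent is a cover of a complete graph are the graphs $\G(H,(\cI,\Delta,K_n),\phi)$, where
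\begin{enumerate}[(i)]
\item $H$ is a distance-regular graph with intersection array \eqref{eq:array};
\item $\cI$ is a $2$-$(n,c,\mu-c)$ design with $k$ blocks and replication number $\mu$, and $\Delta$ is a $\lambda$-regular graph on its blocks satisfying \eqref{eq:C2} and \eqref{eq:CM};
\item $\phi$ is any bijection from the fibres of $H$ to the points of $\cI$.
\end{enumerate}
For the orthogonal type, (ii) holds if and only if $\cI$ is a quasi-symmetric $2$-$(2u^2+\varepsilon u,u^2,u^2-\varepsilon u)$ design with intersection numbers $u^2/2$ and $(u^2-\varepsilon u)/2$, and $\Delta$ joins the blocks that meet in $u^2/2$ points.
\end{corollary}

\begin{proof}
The first statement is Lemma \ref{lem:glue}, rewritten as at the start of this section. For the orthogonal type, necessity follows from \eqref{eq:qs}. Conversely, such a design and graph satisfy \eqref{eq:qs}. Hence $C+I$ acts as $2u^2-1$ on $j$, as $\varepsilon u$ on $Mj^{\perp}$, and as $-\varepsilon u$ on $\ker M^{\top}$. This gives \eqref{eq:CM} and $(C+I)^2=u^2I+(u^2-1)J$, and then \eqref{eq:C2} follows from \eqref{eq:qs}.
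\end{proof}

\subsection{Graphs of symplectic and orthogonal type}

The symplectic polar graphs over $\fld_q$ have $r=q$ and $a$ a power of $q$, and the graphs $NO^{\pm}(2m,2)$ have $u$ a power of $2$. The graphs constructed in \cite[\S4]{vDG} are of symplectic type with $a=r$. With a single covering point, infinitely many other parameter sets occur.

A $2$-cover of $K_n$ is described by a \textsl{Seidel matrix} $E$, a symmetric matrix with zero diagonal and entries $\pm1$ elsewhere. It records which of the two matchings joins each pair of fibres, and its eigenvalues are the new eigenvalues of the cover. We use the following published results. Suppose that there is a Hadamard matrix of order $u\ge2$, and let $\varepsilon=\pm1$.
\begin{enumerate}[(a)]
\item There is a symmetric Hadamard matrix of order $u^2$ with constant diagonal \cite{GS}.
\item If $3\nmid u$, there is a real equiangular tight frame of $n=2u^2+\varepsilon u$ unit vectors with inner products $\pm1/(u+\varepsilon)$. Equivalently, there is a Seidel matrix of order $n$ with eigenvalues $2u-\varepsilon$ and $-u-\varepsilon$. For $\varepsilon=-1$ this is the Steiner frame of a triple system on $2u-1$ points \cite{GS,FMT}, and for $\varepsilon=1$ it is the Tremain frame \cite{Tremain}.
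\item There are quasi-symmetric $2$-$(2u^2+\varepsilon u,u^2,u^2-\varepsilon u)$ designs with intersection numbers $u^2/2$ and $(u^2-\varepsilon u)/2$ \cite{Hadamard}. (For $\varepsilon=-1$, these are the complements of the quasi-symmetric $2$-$(2u^2-u,u^2-u,u^2-u-1)$ designs.)
\end{enumerate}

\begin{theorem}\label{thm:existence}
\begin{enumerate}[(i)]
\item Let $a\ge2$ be an integer. A graph as in Theorem \ref{thm:main}(iii) with $r=2$ exists if and only if there is a symmetric Hadamard matrix of order $a^2$ with constant diagonal. In particular, it exists if there is a Hadamard matrix of order $a$.
\item If there is a Hadamard matrix of order $u\ge2$ with $3\nmid u$, then a graph as in Theorem \ref{thm:main}(iv) exists for both values of $\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) A Seidel matrix $E$ of order $a^2$ has eigenvalues $-1\pm a$ if and only if $K=E+I$ is a Hadamard matrix. So the condition is equivalent to the existence of the cover $H$, and it remains to construct a base from $K$. After conjugating by a diagonal $\pm1$ matrix, we may write
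\[
K=\begin{bmatrix}1&j^{\top}\\ j&K_0\end{bmatrix},\qquad K_1=\begin{bmatrix}j&K_0\end{bmatrix}.
\]
Define $01$-matrices $M$ and $C$ by
\[
2M=J+K_1\otimes\begin{bmatrix}1\\-1\end{bmatrix},\qquad 2(C+I)=(J+K_0)\otimes J_2.
\]
Using $K_0j=-j$, $K_1j=0$, and $K^2=a^2I$, we find that $C$ has valency $a^2-3$, and
\begin{align*}
2M^{\top}M&=a^2I+(a^2-2)J, & 2(C+I)M&=(a^2-2)J,\\
4MM^{\top}&=a^2(J+2I-I\otimes J_2), & 2(C+I)^2&=(a^2-4)J+a^2I\otimes J_2.
\end{align*}
These give condition (ii) of Corollary \ref{cor:structure}. The last statement follows from (a).

(ii) Let $E$ be the Seidel matrix in (b). Then $\varepsilon E$ has eigenvalues $2u-1$ and $-u-1$ if $\varepsilon=1$, and $u-1$ and $-2u-1$ if $\varepsilon=-1$. These are $\theta$ and $\tau$, so $\varepsilon E$ gives the cover $H$. By Corollary \ref{cor:structure}, it can be glued to the design in (c).
\end{proof}

For example, $a=12$ gives the parameters $(575,286,141,143)$, and $u=20$ gives $(3240,1599,798,780)$ and $(3160,1599,798,820)$.

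\section{Further observations}\label{sec:end}

\subsection{Two covering points}

The condition in \cite{GGHR} is imposed at all vertices. To remove the exceptional parameter sets, two vertices are enough.

\begin{theorem}\label{thm:two}
If a primitive strongly regular graph has two vertices whose second subconstituents are covers of complete graphs, then one of (i)--(iv) of Theorem \ref{thm:main} holds.
\end{theorem}

\begin{proof}
Let $v$ and $w$ be two such vertices, and suppose that (v) holds. The numbers $n$, $r$, and $c$ are the same for $v$ and $w$. We have $d=1-r$ and $n=\rho(\mu-1)$, and $c=288$, $3078$, or $158\,184$ for $r=7$, $10$, or $40$, respectively. We speak of $v$-fibres and $w$-fibres.

Suppose first that $v$ and $w$ are adjacent. The set $Y=\G_1(v)\cap\G_2(w)$ is a union of $c$ $w$-fibres, so it induces an $r$-cover of $K_c$. A vertex $y\in Y$ therefore has $\lambda-c+1$ neighbours in $\G_1(v)\cap\G_1(w)$. The other common neighbours of $y$ and $w$ are $v$ and a union of $v$-fibres. Hence $r$ divides $\mu-\lambda+c-2=c-d$, that is, $c\equiv1\pmod r$. This leaves only $r=7$. In that case $g=0$, so $\G_1(v)$ is a primitive strongly regular graph with valency $328$ and restricted eigenvalues $41$ and $-7$. Its second subconstituent with respect to $w$ is $Y$, a $7$-cover of a complete graph. Its triple $(r,a,b)=(7,42,6)$ contradicts Lemma \ref{lem:generic}.

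Suppose next that $v$ and $w$ are not adjacent. Let $T=\G_1(v)\cap\G_1(w)$, and let $X_0$ be the $v$-fibre of $w$. The $r$ vertices of $\{v\}\cup(X_0\setminus\{w\})$ lie in $\G_2(w)$ and are adjacent to all of $T$. They form a $w$-fibre, because different $w$-fibres share only $\mu-c$ neighbours in $\G_1(w)$.

Each of the $n-1$ $v$-fibres other than $X_0$ has $\mu-c$ neighbours in $T$ and $c$ neighbours in $\G_1(v)\setminus T$. Call two of these fibres equivalent if they have the same neighbours in $T$. Distinct equivalent fibres have no common neighbour in $\G_1(v)\setminus T$. This set has size $n-1<rc$, so each class has at most $\rho$ fibres.

Now take a $v$-fibre $X\ne X_0$ and a vertex $y\in X$ that is not adjacent to $w$. The $w$-fibre of $y$ is disjoint from $X_0\cup\{v\}$ and contains exactly one neighbour of $v$. Its other $\rho$ vertices lie in $v$-fibres equivalent to $X$. These fibres are distinct: two vertices in one of them have $c$ common neighbours in $\G_1(v)\setminus T\subseteq\G_2(w)$, whereas two vertices in one $w$-fibre have none there. So each class has exactly $\rho$ fibres, and $\rho$ divides $n-1$. This is impossible, as $\rho>1$ divides $n$.
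\end{proof}

\subsection{Remaining questions}

We have not been able to decide whether the three parameter sets in Theorem \ref{thm:main}(v) occur with a single covering point. The smallest would require a distance-regular graph with intersection array $\{2009,1728,1;1,288,2009\}$, and a quasi-symmetric $2$-$(2010,288,48)$ design with intersection numbers $36$ and $42$.

Within the four families, a complete answer to the existence question would have to settle well-known problems. Case (i) includes the Moore graph of valency $57$, and case (iii) with $a=r$ requires an affine plane of order $r$. For the orthogonal type, the Hadamard conjecture and Theorem \ref{thm:existence} would leave only $u\equiv\pm2\pmod{12}$. We also do not know whether $r$ must divide $a$ in the symplectic type, or whether Theorem \ref{thm:pg} has examples with $s<t$ other than those of order $(q^2,q^3)$.

\begin{thebibliography}{99}

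\bibitem{BCN}
A.E. Brouwer, A.M. Cohen, and A. Neumaier.
{\em Distance-regular graphs}. Springer-Verlag, Berlin, 1989.

\bibitem{BvM}
A.E. Brouwer and H. Van Maldeghem.
{\em Strongly regular graphs}. Cambridge University Press, 2022.

\bibitem{CGS}
P.J. Cameron, J.M. Goethals, and J.J. Seidel.
Strongly regular graphs having strongly regular subconstituents.
{\em Journal of Algebra}, 55:257--280, 1978.

\bibitem{vDG}
E.R. van Dam and K. Guo.
Pseudo-geometric strongly regular graphs with a regular point.
arXiv:2204.04755.

\bibitem{Tremain}
M. Fickus, J. Jasper, D.G. Mixon, and J.D. Peterson.
Tremain equiangular tight frames.
{\em Journal of Combinatorial Theory, Series A}, 153:54--66, 2018. arXiv:1602.03490.

\bibitem{Hadamard}
M. Fickus, J. Jasper, D.G. Mixon, and J.D. Peterson.
Hadamard equiangular tight frames.
{\em Applied and Computational Harmonic Analysis}, 50:281--302, 2021. arXiv:1703.05353.

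\bibitem{FMT}
M. Fickus, D.G. Mixon, and J.C. Tremain.
Steiner equiangular tight frames.
{\em Linear Algebra and its Applications}, 436:1014--1027, 2012.

\bibitem{FDF}
D.G. Fon-Der-Flaass.
New prolific constructions of strongly regular graphs.
{\em Advances in Geometry}, 2:301--306, 2002.

\bibitem{Gar}
A. Gardiner.
Antipodal covering graphs.
{\em Journal of Combinatorial Theory, Series B}, 16:255--273, 1974.

\bibitem{GGHR}
A.D. Gardiner, C.D. Godsil, A.D. Hensel, and G.F. Royle.
Second neighbourhoods of strongly regular graphs.
{\em Discrete Mathematics}, 103:161--170, 1992.

\bibitem{GK}
A.L. Gavrilyuk and V.V. Kabanov.
Strongly regular graphs decomposable into a divisible design graph and a Hoffman coclique.
arXiv:2306.08369.

\bibitem{GL}
D. Ghinelli and S. L\"owe.
Generalized quadrangles with a regular point and association schemes.
{\em Linear Algebra and its Applications}, 226--228:87--104, 1995.

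\bibitem{GH}
C.D. Godsil and A.D. Hensel.
Distance regular covers of the complete graph.
{\em Journal of Combinatorial Theory, Series B}, 56:205--238, 1992.

\bibitem{GLS}
C. Godsil, M. Levit, and O. Silina.
Graph covers with two new eigenvalues.
arXiv:2003.01221.

\bibitem{GS}
J.M. Goethals and J.J. Seidel.
Strongly regular graphs derived from combinatorial designs.
{\em Canadian Journal of Mathematics}, 22:597--614, 1970.

\bibitem{Hall}
J.I. Hall.
Classifying copolar spaces and graphs.
{\em Quarterly Journal of Mathematics}, 33:421--449, 1982.

\bibitem{Kab}
V.V. Kabanov.
A new construction of strongly regular graphs with parameters of the complement symplectic graph.
arXiv:2203.03921.

\bibitem{PT}
S.E. Payne and J.A. Thas.
{\em Finite generalized quadrangles}. European Mathematical Society, 2009.

\end{thebibliography}

\end{document}
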